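\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title[Labelled trees and tropical renormalons]{Labelled trees and the absence of renormalons\\ in minimally subtracted tropical field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
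Tropical $\phi^4$ theory keeps every Feynman graph of $\phi^4$ theory, with all its subdivergences, and replaces each integral by its Hepp bound. From 400 loops of data, Balduf and Panzer predicted that its minimally subtracted renormalization group functions are Borel summable, with Borel singularities only at multiples of the instanton action. We prove this for the $O(N)$ model with any $N\neq-8$, and we control every sheet of the Borel transform. The proof writes the Borel transform as a sum over rooted trees whose vertices carry compatible complex labels. Integrality of minimum cost flows then shows that the labels can be moved as long as the Borel variable avoids the instanton lattice.
\end{abstract}

\maketitle

\section{Introduction}

Tropical field theory is a setting in which the sum of all Feynman graphs of a renormalizable theory can be followed to large loop order. For $O(N)$-symmetric $\phi^4$ theory in $4-2\eps$ tropical dimensions, the effective potential
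\[
U(x)=\tfrac12m_0x^2+\tfrac1{4!}g_0x^4+\text{loop corrections}
\]
obeys, up to terms independent of $x$, the \emph{tropical loop equation} \cite{Bor,BP}
\begin{equation}\label{loop}
2\cN U=(4-2\eps)U-(1-\eps)xU'-\frac1{1+U''}-\frac{(N-1)x}{x+U'},
\qquad \cN=\eps g_0\partial_{g_0}+m_0\partial_{m_0}.
\end{equation}
The coefficients of $U$ have poles at $\eps=0$. Removing them by minimal subtraction (MS) produces a beta function $\beta(g)$ and a mass anomalous dimension $\gamma(g)$.

Here we locate the singularities of the Borel transforms of these two series. Our main result, Theorem~\ref{main}, says that they are holomorphic in $\C\setminus(-\infty,-\frac13]$, grow at most exponentially there, and continue along every path that avoids $\frac13\Z$. In particular $\beta$ and $\gamma$ are Borel summable and resurgent.

In physical terms, two mechanisms make perturbation series diverge. Instantons reflect the number of graphs, and in this model they are expected at negative multiples of $\frac13$. Renormalons reflect repeated subdivergences \cite{Ben}, and are expected at multiples of $\frac3{N+8}$. An old conjecture says that MS renormalization group functions contain no renormalons. Berg\`ere and David \cite{BD} supported it order by order in $1/N$, and Dunne and Meynig \cite{DM} with seven-loop data. Balduf and Panzer \cite{BP} computed the tropical beta function to 400 loops. They saw renormalons in a kinematic scheme, but only the instanton sequence in MS. They left Borel summability, the absence of renormalons and the absence of non-real singularities as conjectures. We prove these for tropical MS. We make no claim about ordinary $\phi^4$ theory.

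Equation \eqref{loop} is also the local potential approximation to the exact renormalization group with Litim's regulator \cite{Lit,Mor}. Its fixed points were constructed by Felder \cite{Fel}, and we obtain the resurgence of the $\eps$-expansion of its Wilson--Fisher exponents (Corollary~\ref{exponents}). Giuliani, Mastropietro and Rychkov \cite{GMR} controlled an $\eps$-expansion to all orders in a fermionic model, where the series converges and there are no Borel singularities to locate.

A similar structure appears in the work of Borinsky, Dunne and Yeats \cite{BDY}. They factor the Mellin transform of a Dyson--Schwinger equation into geometric series and record each factor as a label on a tubing of a tree. The solution becomes a sum over compatible labelings, and this explains why its differential operator is a product of first order factors. Here the order is reversed. We factor a differential operator, record each factor on an edge of a tree, and find the Borel transform as a sum over compatible labelings. Our labels are complex numbers, so analytic continuation amounts to moving them.

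Section~\ref{sec:ode} reduces the problem to ordinary differential equations. Section~\ref{sec:trees} treats one tree at a time, and Section~\ref{sec:res} proves summability and sums over the trees.

\section{Differential equations for the renormalization group functions}\label{sec:ode}

\subsection{Minimal subtraction}

The tropical value of a graph is its Hepp bound \cite{Pan}. This is the sum, over all orderings of the edges, of $\prod_j(j-(2-\eps)\ell_j)^{-1}$, where $\ell_j$ is the loop number of the first $j$ edges. The series $-U$ sums these values over one-particle irreducible graphs, with weight $-g_0$ for each vertex and $-m_0$ for each mass insertion. In \cite{BP} the loop equation is graded by loops, and Euler's formula converts it to \eqref{loop}.

We take the renormalization of the model from \cite{BP}. There are counterterms $g_0=gZ_g(g,\eps)$ and $m_0=mZ_m(g,\eps)$, with $Z_g-1$ and $Z_m-1$ consisting of pure poles, which make the $x$-dependent part of $U$ regular at $\eps=0$. In the new variables
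\begin{equation}\label{rg}
\cN=\big(\eps g-\beta(g)\big)\partial_g+\big(1-\gamma(g)\big)m\partial_m,
\qquad \beta=\tfrac{N+8}3g^2+\cdots,\quad \gamma=\tfrac{N+2}3g+\cdots,
\end{equation}
where $\beta$ and $\gamma$ do not depend on $\eps$. Other conventions multiply them by constants.

The Borel transform of $\sum_j a_jg^j$ is $\sum_{j\ge1}a_j\xi^{j-1}/(j-1)!$. Put $\Omega=\frac13\Z$. Let $\cO$ be the ring of germs at $0$ that continue analytically along every path which, after leaving $0$, avoids $\Omega$. These are the holomorphic functions on a Riemann surface $\cS$. The ring $\cO$ is closed under differentiation, integration, exponentiation, and division by the variable when the germ vanishes at $0$. Let $\cR$ be the set of power series whose Borel transforms lie in $\cO$.

\begin{thm}\label{main}
Let $N\in\C\setminus\{-8\}$. The Borel transforms of $\beta$ and $\gamma$
\begin{enumerate}
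\item[(a)] are holomorphic in $\C\setminus(-\infty,-\frac13]$ and grow at most exponentially in every sector $|\arg\xi|\le\pi-\delta$ with $\delta>0$;
\item[(b)] belong to $\cO$, so that on every sheet their singularities lie over $\frac13\Z$.
\end{enumerate}
\end{thm}

We will use the following facts from \'Ecalle's theory \cite{Eca}, as proved by Sauzin \cite{Sau,MS}. The Borel transform turns products into convolutions, and $\cO$ is closed under convolution. For every compact $\cK\subset\cS$ there are a compact $\cK'\subset\cS$ and a constant $A$ such that \cite[Theorem~1]{Sau}
\begin{equation}\label{sauzin}
\max_{\cK}|f_1*\cdots*f_j|\le\frac{A^j}{j!}\prod_{i=1}^j\max_{\cK'}|f_i|\qquad\text{for all }j\ge1\text{ and }f_i\in\cO.
\end{equation}
The ring $\cR$ is closed under exponentials and under reciprocals of series with nonzero constant term. It is also closed under composition with, and inversion of, its elements of the form $g+O(g^2)$. The series that are Borel summable in a given open arc of directions have the same closure properties.

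\subsection{The fixed point}

The Legendre transformation of Morris \cite{Mor} makes \eqref{loop} polynomial. Put $J=x+U'$ and $V(J)=U+\frac12U'^2$. Then $V'=U'$ and $\cN V=\cN U$, and the two fractions in \eqref{loop} are $1-V''$ and $(N-1)(1-V'/J)$. With
\[
\rho=\tfrac12J^2,\qquad u=\partial_\rho V,\qquad n=\tfrac N2+1,
\]
one differentiation gives
\begin{equation}\label{flow}
\cN u=\rho u''+nu'+u-(1-\eps)\rho u'-(\rho u^2)'.
\end{equation}
A connected graph with $j$ quartic vertices has at most $2j+2$ legs. So $gU$ is a power series in $gx^2,g,m,\eps$, and it follows that $u\in\C[[g\rho,g,m,\eps]]$.

The left side of \eqref{flow} vanishes at $m=0$, $\eps=\beta(g)/g$. Let $\hbar=g+O(g^2)$ be a parameter on this curve, to be fixed below. Put $z=\hbar\rho$ and $\Delta=z\partial_z^2+n\partial_z$. On the curve, $u\in\C[[z,\hbar]]$ satisfies
\begin{equation}\label{fixed}
\hbar\Delta u+u-(1-\eps)z\partial_zu-\partial_z(zu^2)=0.
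\end{equation}
Consider the associated eigenvalue problem
\begin{equation}\label{eigen}
\hbar\Delta F+F-(1-\eps)z\partial_zF-2\partial_z(zuF)=\lambda F.
\end{equation}
Differentiating \eqref{flow} before restricting to the curve shows that $\partial_mu$ and $g\partial_gu$ solve it, with respective eigenvalues
\begin{equation}\label{dictionary}
\lambda_0=1-\gamma(g),\qquad \lambda_1=\eps-\beta'(g)=-g\frac{\dd\eps}{\dd g}.
\end{equation}
Neither eigenfunction vanishes at $\hbar=0$.

\begin{remark}
The identities \eqref{dictionary} are the only place where the scheme matters. They allow us to recover $\beta$ and $\gamma$ from the fixed point because these functions do not depend on $\eps$. This fails in a kinematic scheme.
\end{remark}

At $\hbar=0$, equation \eqref{fixed} reads $(1+2u_0)z\partial_zu_0=u_0(1-u_0)$, with $u_0=z/3+\cdots$. The solution has the parametrization
\[
u_0=\frac{w-1}{w+2},\qquad z=\frac{(w-1)(w+2)^2}9,\qquad S:=\int_0^z(1+2u_0)\,\dd z=\frac{w^3-1}3 .
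\]
From now on $S$ is our coordinate, and $\partial$ and primes denote $\dd/\dd S$. For integers $k\ge0$ set
\[
\varphi_k=\frac{(w-1)^k}{w(w+2)},\qquad \psi_k=\frac{\varphi_k}{S^k},\qquad r=\frac{3w^2}{w^2+w+1}.
\]
At $\hbar=0$ the operator in \eqref{eigen} is
\[
L_0=-(w-1)\partial_w+1-\frac{2(w^2-1)}{w(w+2)},
\]
and $L_0\varphi_k=(1-k)\varphi_k$. Since $(w-1)\partial_w=rS\partial$ and $z(1+2u_0)^2=rS$, we have
\begin{equation}\label{conj}
(\hbar\Delta+L_0+k-1)\,\psi_k=r\psi_k\big(\hbar S\partial^2+\hbar A_k\partial+\hbar B_k+k-S\partial\big)
\end{equation}
as operators. Here $A_k$ and $B_k$ are rational in $w$ and bounded as $w\to\infty$, and $A_k=n$ at $S=0$. All the rational functions that occur are regular at $w=1$ and have finite poles only where $w=0$, $w=-2$ or $w^3=1$. These points lie over $S=-\frac13,-3,0$, so the functions belong to $\cO$.

Now substitute
\[
u=u_0+\hbar v,\quad v=\psi_1y,\quad \eps=\hbar e,\qquad
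F=\varphi_k+\hbar v_k,\quad v_k=\psi_ky_k,\quad \lambda=1-k-\hbar e_k .
\]
With $Mf=2\partial_z(zvf)-ez\partial_zf$, equations \eqref{fixed} and \eqref{eigen} become
\begin{align}
(\hbar\Delta+L_0)v+e\varphi_1&=-\Delta u_0+\hbar\big(\partial_z(zv^2)-ez\partial_zv\big),\label{sys1}\\
(\hbar\Delta+L_0+k-1)v_k+e_k\varphi_k&=(M-\Delta)\varphi_k+\hbar(M-e_k)v_k.\label{sys2}
\end{align}
We write $[S^j]$ for the extraction of a Taylor coefficient.

\begin{prop}\label{formal}
The system \eqref{sys1}, \eqref{sys2} has a unique formal solution with $[S^1]y=[S^k]y_k=0$ and $e,e_k\in\C[[\hbar]]$. It satisfies $y,y_k\in\cO[[\hbar]]$. For a suitable choice of $\hbar=g+O(g^2)$,
\begin{equation}\label{recover}
\beta(g)=g\hbar e,\qquad \gamma(g)=\hbar e_0,\qquad \frac{\dd\log g}{\dd\hbar}=\frac1{\hbar e_1}\frac{\dd(\hbar e)}{\dd\hbar}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{conj}, each order in $\hbar$ is an equation $(k-S\partial)Y+ES^k/r=H$ for a function $Y$ and a number $E$, where $H=\sum H_jS^j$ is known. Its only solution with $[S^k]Y=0$ is
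\begin{equation}\label{slowinv}
E=H_k,\qquad Y=\sum_{j<k}\frac{H_jS^j}{k-j}-S^k\int_0^S\frac{\tilde H(\sigma)}{\sigma^{k+1}}\dd\sigma,\qquad
\tilde H=H-\frac{ES^k}r-\sum_{j<k}H_jS^j .
\end{equation}
Note that $\tilde H=O(S^{k+1})$. If $H\in\cO$ then $Y\in\cO$.

Multiplying $\hbar$ by $1+c\hbar^j$ changes $u(z,\hbar)$ by $-c\hbar^j\varphi_1+O(\hbar^{j+1})$, and so changes $[S^1]y$ by $-c\hbar^{j-1}+O(\hbar^j)$. We can therefore choose $\hbar$ so that the solution coming from the field theory has $[S^1]y=0$. Its two eigenfunctions reduce to nonzero multiples of $\varphi_0$ and $\varphi_1$ at $\hbar=0$, and we normalize them by scalar series. Uniqueness and \eqref{dictionary} give \eqref{recover}.
\end{proof}

\begin{example}\label{oneloop}
We have $\Delta u_0=\frac13(n-2(n+1)S+\cdots)$ and $r\psi_1=\frac13(1-\frac43S+\cdots)$. So \eqref{slowinv} gives $e|_{\hbar=0}=2+\frac23n=\frac{N+8}3$, as required by \eqref{rg}. By \eqref{dictionary}, $e_1$ has the same constant term.
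\end{example}

\section{Combinatorial interpretation of the Borel transform}\label{sec:trees}

\subsection{Compatible labelings}

Let $T=1-\hbar\partial$. Its complex powers act on $\cO[[\hbar]]$ through the binomial series. We use four kinds of operators, which we call \emph{letters}:
\[
T^{-\nu}\ \ (\operatorname{Re}\nu\ge2),\qquad
I_\sigma f=\int_0^1\theta^\sigma f(\theta S)\,\dd\theta\ \ (\sigma=0\text{ or }\operatorname{Re}\sigma\ge1),\qquad
\partial,\qquad f\mapsto f(0).
\]
The first kind is called \emph{fast} and the second \emph{slow}.

A \emph{decorated tree} is a rooted tree with a function $c_i\in\cO$ at each vertex $i$ and a letter on each edge. We index an edge by its lower vertex $i$, and write $i^-$ for the parent of $i$. The \emph{value} $\Theta\in\C[[\hbar]]$ of the tree is computed from the leaves upward. At each edge we apply the letter, at each vertex we multiply the results by one another and by $c_i$, and at the end we set $S=0$.

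Since $T^{-\nu}1=1$, attaching a leaf with $c_i=1$ by a fast edge does not change the value. We may therefore assume that the sum $|\nu|=\sum\nu_i$ of the fast exponents is a positive integer.

\begin{definition}
A \emph{compatible labeling} gives the root the label $0$, and gives every other vertex the label
\[
Z_i=Z_{i^-}+t_i,\qquad Z_i=\theta_iZ_{i^-},\qquad Z_i=Z_{i^-}+s_i,\qquad\text{or}\quad Z_i=0,
\]
according to which of the four kinds of letter is on its edge. Its \emph{size} is $\sum t_i$, taken over the fast edges.
\end{definition}

Suppose that the tree has $\ell$ edges. Write each $\partial$ as a Cauchy integral over $|s_i|=\varrho$, where $\ell\varrho<\frac1{12}$. For $|\xi|\le\frac16$, the Borel transform of $\hbar^{|\nu|}\Theta$ is then an integral over the compatible labelings of size $\xi$:
\begin{equation}\label{treeint}
\hat\Theta(\xi)=\oint\prod\frac{\dd s_i}{2\pi\mathrm i\,s_i^2}\int\ \prod c_i(Z_i)\,\prod\theta_i^{\sigma_i}\dd\theta_i\,\prod\frac{t_i^{\nu_i-1}}{\Gamma(\nu_i)}\,\dd't .
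\end{equation}
Here $\theta_i\in[0,1]$, the vector $t/\xi$ runs over the standard simplex, and $\dd't$ is the product of all the $\dd t_i$ but one. To check \eqref{treeint}, expand the integrand in the $t_i$. Dirichlet's integral replaces each $t_i^j\partial^j/j!$ by $\nu_i(\nu_i+1)\cdots(\nu_i+j-1)\hbar^j\partial^j/j!$, which is the $j$th term of $T^{-\nu_i}$.

\subsection{Moving the labels}

The size is an integer linear combination of the labels. To continue \eqref{treeint}, we must change it while keeping equal labels equal and keeping all labels clear of the singular points. The following lemma shows that only the lattice $\Omega$ can prevent this.

\begin{lem}\label{transport}
Let $m_1,\dots,m_\ell$ be integers with $\sum|m_i|\le2\ell$, let $\delta>0$, and put $\eta=\delta/(20\ell)$. To each $X\in\C^\ell$ with $\operatorname{dist}(\sum m_iX_i,\Omega)\ge\delta$ one can assign a function $f_X\colon\C\to\R$ which is $\frac2\delta$-Lipschitz, vanishes within distance $\eta$ of $\Omega$, and satisfies
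\[
\sum_im_if_X(X_i)=1 .
\]
For $|x|,|X_i|\le R$, the value $f_X(x)$ is Lipschitz in $X$ for the maximum norm, with constant at most $A(R,\delta)\ell^3$.
\end{lem}

\begin{proof}
First let $X\in\C^\ell$ be arbitrary. Consider the problem of meeting the demand $m_i$ at each $X_i$ by transport along segments, where cost is length and the points of $\Omega$ supply or absorb any amount. Merging $\Omega$ into one node makes this a finite minimum cost flow problem with integer demands. It has an integral optimal flow, whose cost is the maximum of $\sum m_ih(X_i)$ over real $1$-Lipschitz functions $h$ vanishing on $\Omega$ \cite[Chapter~12]{Sch}. Add up the segments of this flow as complex numbers. Because $\Omega$ is a group, the result is congruent to $\sum m_iX_i$ modulo $\Omega$. Hence some such $h$, which we extend to $\C$, has
\[
\sum m_ih(X_i)\ge\operatorname{dist}\Big(\sum m_iX_i,\Omega\Big).
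\]

Choose such an $h$ for every configuration on the grid $\eta\Z[\mathrm i]^\ell$, and replace it by $\operatorname{sgn}(h)\max(|h|-\eta,0)$. Given $X$, round its real coordinates to neighbouring grid values, independently and without bias, and let $h_X$ be the expectation of the chosen function. Rounding moves each label by at most $2\eta$, so
\[
\sum m_ih_X(X_i)\ge\delta-10\ell\eta=\delta/2 .
\]
Divide $h_X$ by this sum to obtain $f_X$. The law of the rounded configuration is $2\ell/\eta$-Lipschitz in $X$ in total variation, which gives the last statement.
\end{proof}

Sauzin proved \eqref{sauzin} by deforming a simplex of integration. We do the same for trees, and we accept a much cruder bound.

\begin{prop}\label{onetree}
The function $\hat\Theta$ belongs to $\cO$. For each compact $\cK\subset\cS$ there is a constant $C$, depending only on $\cK$, with the following property. If the $c_i$ are taken from a fixed finite set and the exponents from a fixed compact set, then there is an $A$ such that
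\[
\max_{\cK}|\hat\Theta|\le A^\ell\ell^{C\ell}
\]
for all trees with $\ell$ edges. For fixed $|\nu|$, the dependence on the exponents is holomorphic.
\end{prop}

\begin{proof}
Near $0$ this follows from \eqref{treeint}. By compactness it remains to treat a neighbourhood of the end of one path, which starts at $\xi_0=\frac16$ and stays at distance at least $\delta$ from $\Omega$. Choose points $\xi_0,\dots,\xi_P$ along it, separated by arcs shorter than $\delta/8$. Take $\eta$ as in Lemma~\ref{transport}, take $\varrho=c/\ell^2$ with $c=c(P,\delta)$ small, and fix the $s_i$.

Let $\mathcal P$ be the product of the simplex and the cube that parametrizes \eqref{treeint} at $\xi_0$. On $\mathcal P$ write $Z_i=X^0_i+o_i$, where $X_i^0$ is the label when all $s_i$ are zero. Then $|X_i^0|\le\frac16$ and $|o_i|\le c/\ell$. Define integers $m_i$ by $\sum m_iX_i=\sum_{\text{fast}}(X_i-X_{i^-})$. For $|\xi-\xi_j|<\delta/4$ put
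\[
X^j_i(\xi)=X^j_i+(\xi-\xi_j)f_{X^j}(X^j_i),\qquad X^{j+1}=X^j(\xi_{j+1}).
\]
Then $\sum m_iX^j_i(\xi)=\xi$. Each step multiplies the difference of two labels, or of a label and a point of $\Omega$, by a number within $\frac12$ of $1$. Labels with $|X_i^0|\le\eta$ never move.

We keep the offsets $o_i$ unchanged and define a chain on $\mathcal P$ by
\[
Z_i=X_i^j(\xi)+o_i,\qquad t_i=Z_i-Z_{i^-}\ \text{ on fast edges},\qquad \theta_i=Z_i/Z_{i^-}\ \text{ on slow edges}.
\]
If $|X^0_{i^-}|\le\eta$, neither end of the slow edge has moved, and $\theta_i$ is understood to keep its initial value $\theta_i^0$. The chain consists of compatible labelings of size $\xi$. It has three further properties.

First, the faces $t_i=0$, $\theta_i=0$ and $\theta_i=1$ of $\mathcal P$ stay in these hyperplanes. The ratio of $t_i$ to its initial value has a continuous logarithm, bounded in terms of $P$. The same is true of $\theta_i$. Indeed, put $d_i=X_i^j(\xi)/X_i^0$, with $d_i=1$ for labels that do not move. Where $|X^0_{i^-}|\ge\eta/2$ we have
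\[
\frac{\theta_i}{\theta_i^0}=\frac{d_i+o_{i^-}/X^0_{i^-}}{d_{i^-}+o_{i^-}/X^0_{i^-}},
\]
and $|o_{i^-}/X^0_{i^-}|\le40c/\delta$ is small compared with $2^{-P-1}$. So the powers in \eqref{treeint} are well defined, and their product is at most $A^\ell$.

Second, the labels stay in a compact subset of $\cS$ that does not depend on the tree. A label with $|X_i^0|\le2^{-P}/100$ remains near the origin of the first sheet. Every other label follows a path of bounded length whose distance from $\Omega$ is bounded below in terms of $P$, and for small $c$ the offset is less than half this distance. So $\prod|c_i(Z_i)|\le A^\ell$.

Third, by Lemma~\ref{transport} each step multiplies the Lipschitz constant of $X$ on $\mathcal P$ by at most $A\ell^3$. Passing to $\theta$ costs another fixed power of $\ell$. By Hadamard's inequality the Jacobian of the chain is at most $A^\ell\ell^{C\ell}$, where $C$ depends only on $P$. The Cauchy integrals contribute at most $\varrho^{-\ell}$, which has the same form.

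The chain depends holomorphically on $\xi$ in each disc, so the integral over it does too, and it obeys the stated bound. It remains to see that the integrals from the discs $j$ and $j+1$ agree near $\xi_{j+1}$. Interpolate linearly between $X^j(\xi)$ and $X^{j+1}(\xi)$. This is a Lipschitz homotopy of chains inside $\sum t_i=\xi$, and for $\xi$ close to $\xi_{j+1}$ it preserves the first two properties. The integrand is a holomorphic form of top degree, hence closed, and it restricts to zero on the hyperplanes containing the faces. Stokes' theorem gives the agreement. At a face with a non-integer exponent we first remove a collar; the boundary term tends to zero with the collar because the exponent has real part at least $1$.

The chains do not depend on the exponents, which proves the last statement.
\end{proof}

\section{Resurgent analysis}\label{sec:res}

\subsection{Borel summability}

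Along a ray that misses $-\frac13$ the labels need not be moved, and the trees can be summed at once by a contraction. Arguments of this kind are familiar from exact WKB analysis \cite{DLS}.

\begin{prop}\label{summable}
For each $\alpha\in(-\pi,\pi)$, the Borel transforms of $e$ and $e_k$ converge near $0$ and extend, with at most exponential growth, to a sector around $\arg\xi=\alpha$.
\end{prop}

\begin{proof}
Let $\Sigma_\eta$ be the $\eta$-neighbourhood of a narrow sector around this ray, chosen so that $\Sigma_{2\eta}$ has positive distance from $(-\infty,-\frac13]$. Put
\[
D=\{(S,\xi):\ S\in\Sigma_{2\eta},\ S+\xi\in\Sigma_{2\eta},\ \xi\in\Sigma_\eta\}.
\]
By convexity, if $D$ contains $(S,\xi)$ then it contains $(\theta S,\xi)$, $(S,\theta\xi)$ and $(S+\theta\xi,\xi-\theta\xi)$ for $0\le\theta\le1$. Each slice of $D$ at fixed $\xi$ contains the disc $|S|<\eta$.

For $\Lambda\ge1$ let $\chi(x)=\Lambda \exp(\Lambda x)/(1+\Lambda^2x^2)$. This function increases with $\Lambda$. For $x\ge0$ it satisfies $\chi*\chi\le A\chi$ and $(1+x)^p\le A_p\chi(x)/\Lambda$, with constants independent of $\Lambda$. Let $\cB_p$ be the Banach space of series $H=H^0(S)+O(\hbar)$ such that $H^0$ is holomorphic on $\Sigma_{2\eta}$, the Borel transform $\hat H$ is holomorphic on $D$, and
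\[
\|H\|=\sup\frac{|H^0(S)|}{(1+|S|)^p}+\sup\frac{|\hat H(S,\xi)|}{(1+|S|)^p\chi(|\xi|)}<\infty .
\]
Multiplication $\cB_p\times\cB_q\to\cB_{p+q}$ is bounded uniformly in $\Lambda$. The Borel transform of $\hbar T^{-1}H$ is
\[
H^0(S+\xi)+\int_0^\xi\hat H(S+t,\xi-t)\,\dd t,
\]
so $\hbar T^{-1}$ has norm $O(1/\Lambda)$ on $\cB_p$ for $p\ge0$.

Take $p=k+\frac13$. Formula \eqref{slowinv} defines a map $H\mapsto(Y,Y',E)$ from $\cB_p$ to $\cB_p\times\cB_{p-1}\times\cB_0$, bounded uniformly in $\Lambda$. To see this, work on one slice. Cauchy's estimates on $|S|<\eta$ bound the $H_j$ and give $|\tilde H(\sigma)|\le A|\sigma|^{k+1/3}$, which bounds $Y$. The identity $SY'=kY+ES^k/r-H$ bounds $Y'$ away from $0$, and the maximum principle does so near $0$.

Divide \eqref{sys1} or \eqref{sys2} by $r\psi_k$, with $k=1$ in the first case, and call the unknown pair $(Y,E)$. Put $H=(k-S\partial)Y+ES^k/r$. Since
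\begin{equation}\label{Tk}
T(k-S\partial)=\hbar S\partial^2+\hbar(1-k)\partial+k-S\partial,
\end{equation}
the equation becomes $TH=f^0(S)+\hbar f^1+\hbar Q(Y,Y',E)$, where $f^0$ and $f^1$ do not involve $(Y,E)$ and $Q$ is a polynomial of degree at most two. Equivalently,
\begin{equation}\label{contraction}
H=f^0+\hbar T^{-1}\big(\partial f^0+f^1+Q\big).
\end{equation}

For \eqref{sys1}, the function $f^0$ and its derivative are bounded, and $f^1=0$. At infinity $\psi_1$ has order $|S|^{-4/3}$, so $v$ and $z\partial_zv$ lie in $\cB_0$ when $H\in\cB_{4/3}$. Hence $Q$ is a polynomial map of $\cB_{4/3}$ to itself, with bounds uniform in $\Lambda$. For large $\Lambda$ the right side of \eqref{contraction} is a contraction of the unit ball about $f^0$.

For \eqref{sys2}, we now know that $v$, $z\partial_zv$ and $e$ lie in $\cB_0$. So $f^0+\hbar f^1\in\cB_p$, and $Q$ maps $\cB_p$ to itself. After halving $\eta$, Cauchy's estimates in $S$ and $\xi$ give $\partial f^0,f^1\in\cB_p$. We increase $\Lambda$ and contract again. By uniqueness, the fixed points are the series of Proposition~\ref{formal}.
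\end{proof}

\subsection{Continuation to all sheets}

Iterating \eqref{contraction} gains one power of $\hbar$ at each step, which cannot pay for the factor $\ell^{C\ell}$ in Proposition~\ref{onetree}. We therefore rearrange the equations so that each step gains as many powers as we like, while it adds a bounded number of edges. This is where the factorization enters. The relation $T^aST^{-a}=S-a\hbar T^{-1}$ and \eqref{Tk} give
\begin{equation}\label{factor}
\hbar S\partial^2+(\hbar n-S)\partial+\kappa=T^{\,n+\kappa}\,(\kappa-S\partial)\,T^{\,1-n-\kappa}.
\end{equation}
This plays the part of the product of first order operators in \cite{BDY}.

A \emph{word} is a composition of letters and of multiplications by elements of $\cO$. We will have $\kappa=k+\mu$, where $\mu$ is a polynomial in $\hbar$ without constant term, and we allow the exponents in a word to have the form $\text{constant}\pm\mu$. To estimate a tree with such exponents, we first let each $\mu$ be a complex parameter with $|\mu|\le\frac12$. We accompany every fast edge by an extra leaf, so that $|\nu|$ is an integer independent of $\mu$. Then we expand in $\mu$ and substitute the polynomial. By Cauchy's estimates and \eqref{sauzin} the expansion converges on compact subsets of $\cS$. So the value of the tree lies in $\cR$, and Proposition~\ref{onetree} continues to hold.

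The following operators are $\cR$-linear combinations of words. Division by $S$, in the form $f\mapsto(f-f(0))/S$, is $I_0\partial$. Any power $T^a$ equals $T^jT^{a-j}$ for a large integer $j$. Finally, let $\mathcal E$ send $S^j$ to $S^j/(\kappa-j)$ for $j\ne k$, and $S^k$ to $0$. Then
\[
\mathcal Ef=\sum_{j\le k+2,\ j\ne k}\frac{S^j\,[S^j]f}{\kappa-j}-S^{k+3}I_{2-\mu}(I_0\partial)^{k+3}f .
\]

Fix $k$ and an integer $K\ge2$. Subtract from the solution in Proposition~\ref{formal} its terms of order less than $3K$ in $\hbar$. Write the remainder of $(y,e)$ as $\hbar^{2K}(\tilde y,\tilde e)$, and that of $(y_k,e_k)$ as $\hbar^K(\tilde y_k,\tilde e_k)$.

\begin{lem}\label{gain}
Each of $\tilde y,\tilde e,\tilde y_k,\tilde e_k$ is a finite sum of terms
\begin{equation}\label{small}
\hbar^{K-1}\,s\,W(\mathfrak p),
\end{equation}
where $s\in\cR$, $W$ is a word, and $\mathfrak p$ is a possibly empty product of at most two of these four unknowns and their first derivatives. The lengths of the words and the constants in their exponents are bounded independently of $K$. At most two polynomials $\mu$ occur.
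\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a sum of terms \eqref{small}. Let $(Y,E)$ be either pair of unknowns, with $k=1$ for the first pair. Apart from those in $\Delta$, all derivatives in \eqref{sys1} and \eqref{sys2} come with a factor $z$. By \eqref{conj} and our choice of powers of $\hbar$, the equation therefore has the form
\[
\hbar SY''+(\hbar n-S+\hbar Sa)Y'+(k+\hbar b)Y+cE=\hbar^KQ,\qquad [S^k]Y=0.
\]
Here $a,b,c\in\cO[\hbar]$, $c=S^k/r+O(\hbar)$, and $Q$ is an $\cO[\hbar]$-linear combination of products $\mathfrak p$. The vector $\mathbf Y=(Y,\,kY-SY')^{\mathsf T}$ satisfies
\[
S\mathbf Y'\equiv\Big(\frac S\hbar\Pi+B\Big)\mathbf Y+\frac{ScE}\hbar\binom01,\qquad \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
where $B$ has entries in $\cO[\hbar]$ and equals $R_k$ at $S=0$, with
\[
R_\kappa=\begin{pmatrix}\kappa&-1\\ \kappa(n+\kappa-1)&1-n-\kappa\end{pmatrix}.
\]

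We make $B$ independent of $S$ modulo $\hbar^K$ by the classical order by order reduction \cite{Was}. Multiplying $\mathbf Y$ by $1+\hbar^jX$ with $X$ diagonal, or by $\exp X$ when $j=0$, adds $SX'$ to the diagonal of the $\hbar^j$ coefficient of $B$. Multiplying next by $1+\hbar^{j+1}X$ with $X$ off-diagonal adds $S[X,\Pi]$ to that coefficient. Matrices $X$ over $\cO$, the diagonal one vanishing at $0$, thus remove its nonconstant part without disturbing lower orders.

These steps change $B|_{S=0}$ only by conjugation, so it keeps trace $1-n$ and determinant $0$. A last diagonal conjugation, constant in $S$, restores the upper right entry $-1$ modulo $\hbar^K$. The matrix is then $R_\kappa$ modulo $\hbar^K$, where $\kappa=k+\mu$ and $\mu\in\hbar\C[\hbar]$.

Let $G$ be the product of these multipliers. Its entries lie in $\cO[\hbar]$. At $\hbar=0$ it is diagonal, invertible over $\cO$, and equal to the identity at $S=0$. Put $(Y_1,Y_2)^{\mathsf T}=G\mathbf Y$. Then
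\[
\Big(S\partial-\frac S\hbar\Pi-R_\kappa\Big)\binom{Y_1}{Y_2}=:\binom{q_1}{q_2}\equiv\frac{ScE}\hbar\binom{G_{12}}{G_{22}}.
\]
The first row gives $Y_2=(\kappa-S\partial)Y_1+q_1$. Inserting this in the second row gives
\[
\big(\hbar S\partial^2+(\hbar n-S)\partial+\kappa\big)Y_1=-Tq_1-\hbar\,\frac{q_2-(n+\kappa-1)q_1}S\equiv-\tilde cE .
\]
As $G_{12}=O(\hbar)$, we have $\tilde c\in\cO[\hbar]$, and $\tilde c=S^k(1+O(S))$ at $\hbar=0$.

Now apply \eqref{factor}. With $H=T^{-n-\kappa}\tilde c$ and $\zeta=[S^k]T^{1-n-\kappa}Y_1$, we get
\[
Y_1\equiv T^{n+\kappa-1}\big(\zeta S^k-E\,\mathcal EH\big),\qquad \mu\zeta+E\,[S^k]H\equiv0 .
\]
Recover $Y$ from $Y_1$ and $Y_2$ using $G^{-1}$ truncated modulo $\hbar^K$. This gives $Y\equiv\zeta\Phi_1+E\Phi_2$, where the $\Phi_i$ are $\cR$-linear combinations of words applied to $1$, and $\Phi_1=S^k(1+O(S))$ at $\hbar=0$. The normalization of $Y$ becomes
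\[
\zeta\,[S^k]\Phi_1+E\,[S^k]\Phi_2\equiv0 .
\]
We now have two linear relations for $\zeta$ and $E$. Their coefficients lie in $\cR$ and their determinant is $-1+O(\hbar)$, a unit of $\cR$. Hence $\zeta\equiv E\equiv0$, and so $Y\equiv0$. The integer $K$ affects the coefficient functions in this argument, but not the number or kind of letters applied.
\end{proof}

\begin{prop}\label{resurgent}
The series $e$ and $e_k$ belong to $\cR$.
\end{prop}

\begin{proof}
Fix a compact $\cK\subset\cS$. Take $\cK'$ from \eqref{sauzin}, and let $C$ be the constant that Proposition~\ref{onetree} gives for $\cK'$, allowing for the expansion in $\mu$. Neither depends on $K$.

Substitute the identities of Lemma~\ref{gain} into themselves repeatedly. This expresses $\tilde e$ and $\tilde e_k$ as formally convergent sums. A term that uses the identities $q$ times has the form
\[
\hbar^{(K-1)q}s_1\cdots s_q\,\Theta=\hbar^{(K-2)q-|\nu|}\,(\hbar s_1)\cdots(\hbar s_q)\,\hbar^{|\nu|}\Theta .
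\]
Here $\Theta$ is the value of a decorated tree with $\ell\le dq$ and $|\nu|\le dq$, where the integer $d$ is independent of $K$. The $s_i$ and the decorations come from a finite set, and there are at most $A^q$ such terms.

Apply \eqref{sauzin}, counting each power of $\hbar$ as one factor with Borel transform $1$. On $\cK$, the Borel transforms of all terms with a given $q$ add up in absolute value to at most
\[
\frac{A_K^q\,(dq)^{Cdq}}{((K-2-d)q)!}.
\]
Choose $K>2+d+Cd$. The sum over $q$ then converges uniformly on $\cK$. Taking for $\cK$ the closures of connected open sets that contain $0$ and exhaust $\cS$, we see that the Borel transforms of $e$ and $e_k$ extend to all of $\cS$.
\end{proof}

\subsection{Return to minimal subtraction}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal C$ consist of the series in $\cR$ that are Borel summable in all directions $-\pi<\alpha<\pi$. It has the closure properties listed after \eqref{sauzin}. It is also closed under division by $\hbar$ where this is defined, and under differentiation and integration in $\hbar$. Indeed, in the Borel plane these are composed of $\partial_\xi$, integration, and multiplication or division by $\xi$.

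By Propositions~\ref{summable} and~\ref{resurgent}, $e,e_0,e_1\in\mathcal C$. By Example~\ref{oneloop}, $e$ and $e_1$ have the same constant term, which is nonzero because $N\ne-8$. So \eqref{recover} gives
\[
g=\hbar\exp\int_0^\hbar\Big(\frac1{e_1}\frac{\dd(\hbar e)}{\dd\hbar}-1\Big)\frac{\dd\hbar}\hbar\ \in\ \mathcal C .
\]
The inverse series $\hbar(g)$ lies in $\mathcal C$, and therefore so do $\beta=g\hbar e$ and $\gamma=\hbar e_0$. This proves (b). Summability gives (a) off the negative real axis, and (b) supplies the disc $|\xi|<\frac13$.
\end{proof}

Inverting $\frac3{N+8}\eps=\hbar+O(\hbar^2)$ in place of $g(\hbar)$ gives the corresponding result for the critical exponents.

\begin{cor}\label{exponents}
Let $N\ne-8$ and $k\ge0$. As a series in $\frac3{N+8}\eps$, the eigenvalue $\lambda_k=1-k-\hbar e_k$ of the Wilson--Fisher fixed point has properties (a) and (b) of Theorem~\ref{main}.
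\end{cor}

\begin{example}
For $N=2$ the renormalon positions are the nonzero multiples of $\frac3{10}$. The first two, $\pm\frac3{10}$, are nearer to the origin than the instanton, and in the kinematic scheme the negative one is observed to dominate the large order behaviour \cite{BP}. In MS neither point is singular on any sheet. For every $N\neq-8$ the coefficients of $\beta=\sum\beta_jg^j$ satisfy
\[
\limsup_{j\to\infty}\big(|\beta_j|/j!\big)^{1/j}\le3 .
\]
For $N=1$ the renormalon and instanton lattices coincide. Part (a) still excludes the renormalon at $+\frac13$ that appears in the kinematic scheme.
\end{example}

Theorem~\ref{main} confines the singularities, but we have not proved that a given point of $\frac13\Z$ is singular. Balduf and Panzer find numerically that $-\frac13$ is, with local exponents differing by multiples of $\frac13$. The cube root $w=(1+3S)^{1/3}$ is the natural source of these exponents. Deriving them, together with the Stokes constant, requires a local study of \eqref{fixed} at $w=0$, which we leave open.

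\end{document}
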